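\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\sD}{\mathsf D}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \underline{Step #1}. #2.}

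\title{Exact weakly nonlinear surface waves\\ on current vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work concerns highly oscillating current vortex sheets in three-dimensional ideal incompressible magnetohydrodynamics. Pierre and Coulombel constructed approximate solutions of arbitrary order, with a leading amplitude governed by the Hamilton--Il'insky--Zabolotskaya equation, and left open the existence of exact solutions with this behavior. We prove that exact solutions exist, and have a WKB expansion to all orders, on every compact subinterval of the lifespan of the leading amplitude. Only the strict Syrovatskii stability condition is assumed, and no direction of oscillation allowed by periodicity is excluded. The leading order description persists for all data that agree with the leading amplitude up to a small relative error.

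The proof combines a Lagrangian construction of the correctors with a stability estimate that is uniform in the wavelength. We also answer the question of rectification raised by Pierre and Coulombel: an explicit criterion, which holds generically but not always, decides whether the second corrector has a component away from the sheet.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

A current vortex sheet is a tangential discontinuity in an ideal incompressible plasma. Here the plasma fills $\T^2\times(-1,1)$, with $\T=\R/2\pi\Z$, and the sheet is a graph $\Gamma(t)=\{x_3=\psi(t,x')\}$. In $\Omega^\pm(t)=\{x_3\gtrless\psi\}$, the velocity, magnetic field and total pressure $U=(u,H,q)$ solve
\begin{equation}\label{mhd}
\p_tu+u\cdot\nabla u-H\cdot\nabla H+\nabla q=0,\qquad \p_tH+u\cdot\nabla H-H\cdot\nabla u=0 .
\end{equation}
With $N=(-\nabla'\psi,1)$, they are subject to the \emph{constraints}
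\begin{equation}\label{con}
\begin{cases}
\dv u=\dv H=0&\text{in }\Omega^\pm(t),\\
\p_t\psi=u^\pm\cdot N,\quad H^\pm\cdot N=0,\quad q^+=q^-&\text{on }\Gamma(t),\\
u_3=H_3=0&\text{on }\{x_3=\pm1\}.
\end{cases}
\end{equation}
Primes denote horizontal components. We often omit the superscript $\pm$, and we write $[g]=g^+-g^-$.

Al\`i and Hunter \cite{AH} showed formally that a front of amplitude $\eps^2$ and wavelength $\eps$ carries a surface wave whose profile solves a nonlocal Hamilton--Jacobi equation, the HIZ equation of \cite{HIZ}. Pierre and Coulombel \cite[Theorem 1.2]{PC} then constructed approximate solutions of arbitrary order in three dimensions, for all but finitely many admissible directions of oscillation. They left two questions open. The first is \emph{justification}: do exact solutions exist on a time interval independent of $\eps$, and do they follow the expansion? The second is \emph{rectification}: does the wave generate a flow away from the sheet? They showed that the first corrector does not, and expected the second one to do so, at least generically.

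Local well-posedness of \eqref{mhd}, \eqref{con} is due to Sun, Wang and Zhang \cite{SWZ}, following the a priori estimates of \cite{CMST}; Liu and Xin \cite{LX} extended it to general surfaces. These results give no uniform lifespan here, because the $H^3$ norm of the data is of order $\eps^{-3/2}$. Weakly nonlinear surface waves have been justified for hyperbolic problems with a fixed boundary by Marcou \cite{Ma}, Coulombel and Williams \cite{CW}, and Wheeler and Williams \cite{WW}. For the plasma-vacuum interface, approximate solutions are constructed in \cite{SY}. We know of no earlier justification for \eqref{mhd}, \eqref{con}. The purpose of this article is to answer both questions of \cite{PC}.

\subsection{Choice of parameters and initial data for the front}

We fix constant states $U^{0,\pm}=(u^{0,\pm},H^{0,\pm},0)$ with horizontal $u^{0,\pm}$ and $H^{0,\pm}$. Throughout, we assume the strict Syrovatskii condition
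\begin{equation}\tag{H1}\label{H1}
|H^{0,+}\times[u^0]|^2+|H^{0,-}\times[u^0]|^2<2\,|H^{0,+}\times H^{0,-}|^2 .
\end{equation}
Equivalently, $\mathfrak g(k)=\frac12(H^{0,+}\cdot k)^2+\frac12(H^{0,-}\cdot k)^2-\frac14([u^0]\cdot k)^2$ is positive definite on $\R^2$. Set
\[
D_u=\p_t+u^0\cdot\nabla,\qquad D_H=H^0\cdot\nabla,\qquad L=D_u^2-D_H^2 .
\]
Then $L^++L^-=2\big(\p_t+\frac12(u^{0,+}+u^{0,-})\cdot\nabla\big)^2-2\mathfrak g(\nabla')$ is a wave operator on $\T^2$.

As periodicity requires, we take a unit vector $\xi\in\R^2$ with rational direction, and $\eps\le1/2$ ranges over the positive numbers such that $n_\eps=\xi/\eps\in\Z^2$. For $\tau\in\R$, let
\[
c^\pm=\tau+u^{0,\pm}\cdot\xi,\qquad b^\pm=H^{0,\pm}\cdot\xi,\qquad \kappa^\pm=(c^\pm)^2-(b^\pm)^2,\qquad \cT^\pm=c^\pm D_u^\pm-b^\pm D_H^\pm .
\]
We let $\tau$ be either root of $\kappa^++\kappa^-=0$ and put $\kappa=\kappa^+$. Since $(c^++c^-)^2=4\mathfrak g(\xi)>0$, we can write
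\[
\cT^++\cT^-=(c^++c^-)(\p_t+v_g\cdot\nabla'),\qquad\text{where } v_g\cdot\xi=-\tau .
\]
The case $\kappa=0$, in which the surface wave resonates with Alfv\'en waves, is excluded in \cite{PC} by their assumption (H3). We allow it, as well as $\tau=0$.

The initial front is $\eps^2\varphi_0(x',\xi\cdot x'/\eps)$, where $\varphi_0(x',\theta)\in C^\infty(\T^3)$ is real and has zero mean in $\theta$. In terms of Fourier coefficients in $\theta$, the HIZ equation for a zero mean profile $\varphi(t,x',\theta)$ is
\begin{equation}\label{hiz}
(\cT^++\cT^-)\wh\varphi(k)+2i\kappa\sgn(k)\sum_{k_1+k_2=k}\Lambda(k_1,k_2,-k)\,\wh\varphi(k_1)\wh\varphi(k_2)=0,\qquad\varphi|_{t=0}=\varphi_0,
\end{equation}
with $\Lambda(k_1,k_2,k_3)=|k_1k_2k_3|/(|k_1|+|k_2|+|k_3|)$. By \cite[Theorem 4.1]{PC}, which rests on \cite{Hu,WW}, it has a unique smooth solution for a time that depends only on $\|\varphi_0\|_{H^4}$. Let $T^*\in(0,\infty]$ be the maximal time of existence. If $T^*<\infty$, then $\|\varphi(t)\|_{H^4}\to\infty$ as $t\to T^*$. If $\kappa=0$, the equation is linear and $T^*=\infty$. The associated leading profile is
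\begin{equation}\label{U1}
U^{1,\pm}=\pm\sum_{k\ne0}|k|\,\wh\varphi(k)\,e^{ik\theta\mp|k|Y}\big(c^\pm\mathbf r^\pm,\ b^\pm\mathbf r^\pm,\ -\kappa^\pm\big),\qquad\mathbf r^\pm=(\xi,\pm i\sgn k).
\end{equation}

\subsection{The functional framework}

Let $\Omega_0^\pm=\{x\in\T^2\times(-1,1):\pm x_3>0\}$ and fix $T<T^*$.

\begin{definition}
A \emph{profile} is a sum $g=\ul g+g_\star$. Its residual component $\ul g(t,x)$ is smooth on $[0,T]\times\overline{\Omega_0^\pm}$. Its layer component $g_\star(t,x',Y,\theta)$ is smooth on $[0,T]\times\T^2\times\R^\pm\times\T$, and each of its derivatives is $O(e^{-\gamma|Y|})$ for every $\gamma<1$. A front profile is a smooth function of $(t,x',\theta)$. We write $\av g$ for the mean in $\theta$, $\bar g=\av{g_\star}$ for the fast mean, and $g_\sharp=g-\av g$ for the oscillating part.
\end{definition}

Profiles are evaluated at $Y=x_3/\eps$ and $\theta=(\tau t+\xi\cdot x')/\eps$. A family of functions is \emph{negligible} if each of its derivatives is $O(\eps^\infty)$ uniformly. Our ansatz is
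\begin{equation}\label{ans}
U^\pm\sim U^{0,\pm}+\sum_{m\ge1}\eps^mU^{m,\pm},\qquad\psi\sim\sum_{m\ge2}\eps^m\psi^m .
\end{equation}
The profiles are extended smoothly across $x_3=0$ and $Y=0$. Since $\psi=O(\eps^2)$, the choice of extension has a negligible effect on $\Omega^\pm(t)$. A Taylor expansion converts \eqref{ans} into the ansatz of \cite{PC}.

To compare sheets with different fronts, fix an even $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and set
\begin{equation}\label{flat}
\Phi_\psi(y)=y+\Theta,\qquad\Theta=(-y_3\nabla'\tilde\psi,\ \tilde\psi),\qquad\tilde\psi=\chi\big(y_3(1-\Delta')^{1/2}\big)\psi .
\end{equation}
If $|\nabla\Theta|\le1/2$, this is a diffeomorphism from $\Omega_0^\pm$ onto $\Omega^\pm(t)$, equal to the identity near the walls. It satisfies $\p_3\Phi_\psi=N$ on $\{y_3=0\}$. We represent a sheet by
\[
V=\big(u\circ\Phi_\psi-u^0,\ H\circ\Phi_\psi-H^0,\ \nabla\Theta\big).
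\]
For a horizontal frequency $n\in\Z^2$, let $\omega(n)=1+\min_{k\in\Z}(|k|+|n-kn_\eps|)$, and define
\begin{equation}\label{norm}
\|g\|_s^2=\eps^{-1}\sum_{j=0}^s\big\|\omega(D')^{s-j}(\eps\p_3)^jg\big\|^2_{L^2(\Omega_0^+\cup\Omega_0^-)},\qquad\|g\|_{s,l}=\sum_{|\alpha|\le l}\|(\eps\p)^\alpha g\|_s .
\end{equation}
Layer profiles are bounded in these norms, and $\|g\|_s\le C\eps^{-1/2}\|g\|_{H^s}$. For $s\ge4$, the norm $\|g\|_s$ controls $g$ and $\eps\nabla g$ in $L^\infty$, uniformly in $\eps$. The leading amplitude is represented by $V^1_\eps=(\eps u^1,\eps H^1,\nabla\Phi_{\eps^2\varphi}-I)$.

Initial data are \emph{admissible} if $\psi\in H^{s+3/2}$, if $u,H\in H^{s+1}$ on each side, and if \eqref{con} holds for $u$ and $H$, the first condition on $\Gamma$ being read as $[u\cdot N]=0$. Solutions are understood to be bounded in time in the same spaces.

\subsection{The main results}

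\begin{theorem}[Justification to all orders]\label{thA}
Let $T<T^*$. There is a formal solution \eqref{ans} of \eqref{mhd}, \eqref{con} on $[0,T]$ with $\psi^2=\varphi$, with $U^1$ given by \eqref{U1}, with $\ul U^2=0$, and with $\psi^m=\p_t\av{\psi^m}=0$ at $t=0$ for $m\ge3$.

Moreover, there are smooth admissible data with front $\eps^2\varphi_0(x',\xi\cdot x'/\eps)$ whose exact solution $(\psi_\eps,U_\eps)$ exists on $[0,T]$ for all small $\eps$. For every $M\ge1$ and every multi-index $\alpha$, as $\eps\to0$,
\begin{align*}
\sup_{t\le T}\Big\|(\eps\p_x)^\alpha\Big(U_\eps^\pm-U^{0,\pm}-\sum_{m=1}^M\eps^mU^{m,\pm}\Big)\Big\|_{L^\infty(\Omega_\eps^\pm(t))}&=O(\eps^{M+1}),\\
\sup_{t\le T}\Big\|(\eps\p_{x'})^\alpha\Big(\psi_\eps-\sum_{m=2}^{M+1}\eps^m\psi^m\Big)\Big\|_{L^\infty(\T^2)}&=O(\eps^{M+2}),
\end{align*}
after a suitable function of time is added to the pressure.
\end{theorem}

The next result does not require the data to match any corrector.

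\begin{theorem}[General data]\label{thB}
Let $s\in\{5,8,11,\dots\}$, and consider admissible data.
\begin{itemize}
\item[\rm(i)] There are $c,C>0$ such that, if $\|V(0)\|_{s,1}\le K\eps\le c$, the solution exists on $[0,c/K]$ and satisfies $\|V(t)\|_{s,1}\le CK\eps$ there.
\item[\rm(ii)] For every $T<T^*$ there are $c,C>0$ such that, if $\eps\le c$ and $\|V(0)-V_\eps^1(0)\|_{s,1}\le c\eps$, the solution exists on $[0,T]$ and
\[
\sup_{t\le T}\|V(t)-V_\eps^1(t)\|_{s,1}\le C\big(\|V(0)-V_\eps^1(0)\|_{s,1}+\eps^2\big).
\]
\item[\rm(iii)] If $T^*<\infty$ and $\|V_\eps(0)-V^1_\eps(0)\|_{s,1}=o(\eps)$, then $\displaystyle\lim_{t\to T^*}\liminf_{\eps\to0}\eps^{-1}\|V_\eps(t)\|_{s,1}=\infty$.
\end{itemize}
\end{theorem}

The wave itself has size $\eps$, so (ii) justifies the leading amplitude for all data with relative error $o(1)$. By (iii), $T^*$ is exactly the time up to which the exact solutions keep the weakly nonlinear size. We do not address whether $T^*$ can be finite. The arithmetic restriction on $s$ comes only from the local existence theorem that we quote.

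For rectification, introduce
\[
E=\sum_k|k|\,|\wh\varphi(k)|^2,\qquad d=c^+(u^{0,+}-v_g)-b^+H^{0,+},
\]
and let $E_n$, $n\in\Z^2$, be the Fourier coefficients in $x'$ of $E|_{t=0}$. Note that $d\cdot\xi=\kappa$.

\begin{theorem}[Rectification]\label{thC}
For the profiles constructed in the proof of Theorem \ref{thA}, $(\ul u^3,\ul H^3,\nabla\ul q^3)$ is not identically zero if and only if some $n\in\Z^2$ satisfies
\begin{equation}\label{crit}
(\xi\cdot n)(d\cdot n)E_n\ne0\quad\text{and}\quad\big([u^0]\cdot n,\ (H^{0,+}\cdot n)^2-(H^{0,-}\cdot n)^2\big)\ne(0,0).
\end{equation}
For the profiles of \cite{PC}, the same condition is equivalent to $\nabla\ul q^3\not\equiv0$.

If $\kappa\neq0$ and $E_n\ne0$ for some nonzero $n$ parallel to $\xi$, then $\nabla\ul q^3\not\equiv0$ for every formal solution with leading amplitude $(U^1,\varphi)$ and $\ul U^2=0$, whatever the initial data of the correctors.
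\end{theorem}

For $\kappa\ne0$, the last hypothesis holds on an open dense set of profiles $\varphi_0$. On the other hand, \eqref{crit} fails when $\varphi_0$ does not depend on $x'$.

Several ingredients are borrowed. The Lagrangian description of a frozen-in magnetic field is classical \cite{Ne}. The reduction to a wave equation for the front and transport equations for the vorticities comes from \cite{SWZ}, as does the cancellation between the two Dirichlet--Neumann operators, of which Lemma \ref{refl} is a uniform version. The map \eqref{flat} is a variant of the regularizing diffeomorphisms of \cite{La}. Comparison with a high order approximate solution goes back to Gu\`es \cite{Gu}, and the weight $\omega$ takes the place of the extra variable in the singular systems of \cite{JMR}. The main new point is that the growth rate in Proposition \ref{stab} is proportional to the size of the wave.

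The plan is as follows. Section \ref{s2} derives the WKB cascade in Lagrangian variables, where the induction equation and its compatibility conditions hold automatically. Section \ref{s3} solves it, independently of \cite{PC}. Section \ref{s4} proves the stability estimate, and Section \ref{s5} deduces Theorems \ref{thA} and \ref{thB}. Section \ref{s6} treats rectification. Appendix \ref{app} contains the product and elliptic estimates.

\section{The WKB cascade}\label{s2}

\subsection{Lagrangian variables}

Formal series in $\eps$ with profile coefficients form an algebra, provided that $\ul g(t,x',\eps Y)$ is expanded in powers of $\eps$ whenever it multiplies a layer component. On such series, $\nabla$ is the sum of a slow gradient and of $\eps^{-1}\nabla_\star$, where $\nabla_\star=(\xi\p_\theta,\p_Y)$. Likewise,
\begin{equation}\label{Lexp}
L^\pm=\eps^{-2}\kappa^\pm\p_\theta^2+2\eps^{-1}\p_\theta\cT^\pm+L_0^\pm,
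\end{equation}
where $\cT^\pm$ and $L_0^\pm=D_u^2-D_H^2$ act on the slow variables only.

A derivative lowers the order in $\eps$ by at most one. Hence, for $X=O(\eps^2)$, Taylor's formula defines the composition with $\id+X$ and the inverse of $\id+X$. By Borel's lemma, every series is the expansion of a smooth family, unique up to negligible terms. We call such a family a \emph{realization}. All the operations above are compatible with realization.

On each side we look for a map $\eta=\id+X$, defined on $\Omega_0^\pm$, and set
\begin{equation}\label{lag}
u\circ\eta=u^0+D_uX,\qquad H\circ\eta=H^0+D_HX,\qquad q\circ\eta=p .
\end{equation}
The two sides share the front $\psi$ and the pressure $P$ on the sheet, both of which are series of front profiles. The cascade is
\begin{equation}\label{cas}
\begin{cases}
LX+\nabla p=F,\quad\dv X=G&\text{in }\Omega_0^\pm,\\
X_3=\psi+g,\quad p=P+h&\text{on }\{y_3=0\},\\
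\ul X_3=\mu^\pm(t)&\text{on }\{y_3=\pm1\},
\end{cases}
\end{equation}
where $\mu^\pm$ are auxiliary unknown series, and
\begin{gather*}
F=-\sum_i(LX_i)\nabla X_i,\qquad G=1+\dv X-\det(I+\nabla X),\\
g=\psi\circ(\id+X')-\psi,\qquad h=P\circ(\id+X')-P .
\end{gather*}

\begin{lemma}\label{euler}
Suppose that $X,\psi=O(\eps^2)$ and $p,P=O(\eps)$ solve \eqref{cas}, and that $\int_{\T^2}\av\psi\,dy'=0$. Then $\mu^\pm=0$, and \eqref{lag} defines a formal solution of \eqref{mhd}, \eqref{con}.
\end{lemma}

\begin{proof}
Take realizations and work modulo negligible terms. The map $\eta$ has Jacobian $1$, and it sends $\Omega_0^\pm$ onto the region between the graph of $\psi$ and the plane $x_3=\pm1+\mu^\pm$. Comparing volumes gives $(2\pi)^2\mu^\pm=\int\psi\,dx'$. This integral is negligible by the hypothesis and nonstationary phase. Thus $\mu^\pm=0$.

Under composition with $\eta$, the operators $\p_t+u\cdot\nabla$ and $H\cdot\nabla$ become $D_u$ and $D_H$. The momentum equation becomes $(\nabla\eta)^TLX+\nabla p=0$, which is the first equation in \eqref{cas}. The induction equation becomes the identity $D_uD_H\eta=D_HD_u\eta$. The two divergences become $D_u\log\det\nabla\eta$ and $D_H\log\det\nabla\eta$, which vanish. Applying $D_u$ and $D_H$ to the relations $\eta_3=\psi(t,\eta')$ and $\eta_3=\pm1$ gives the boundary conditions on $u$ and $H$. Finally, $q^\pm=P$ on the sheet.
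\end{proof}

\subsection{The oscillating modes}

Let $r^\pm=2$ if $\kappa\ne0$. If $\kappa=0$, let $r^\pm=1$ when $c^\pm\ne0$, and $r^\pm=0$ when $c^\pm=0$; in the latter case $b^\pm=0$ too. Put $r=\max r^\pm$, so that $r\in\{1,2\}$.

On oscillating series, $L^\pm$ lowers the order by $r^\pm$. By \eqref{Lexp}, it has a right inverse $L^{-1}$ that raises the order by $r^\pm$. This inverse is computed term by term: by division if $r^\pm=2$, and by solving Cauchy problems with zero data for $\cT^\pm$ or $L_0^\pm=(D_u+D_H)(D_u-D_H)$ otherwise. It commutes with spatial derivatives and with the trace on $\{y_3=0\}$.

The Neumann problem for $\p_Y^2+\p_\theta^2$ is uniquely solvable among oscillating profiles. Hence, for oscillating series $G$ and $g$, there is a unique oscillating series $\phi$ with $\Delta\phi=G$ and $\p_3\phi|_{y_3=0}=g$. We write $\cK(G,g)=\nabla\phi$; its order is at least that of $(\eps G,g)$. Let $\bP F=F-\cK(\dv F,F_3|_{y_3=0})$. The oscillating parts of the first three equations in \eqref{cas} then hold if
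\begin{equation}\label{osc}
X_\sharp=L^{-1}\bP F_\sharp+\cK(G_\sharp,\psi_\sharp+g_\sharp),\qquad\nabla p_\sharp=(I-\bP)F_\sharp-L\,\cK(G_\sharp,\psi_\sharp+g_\sharp).
\end{equation}

It remains to match the pressures. Let $\sD=(-\Delta')^{1/2}=\eps^{-1}|\p_\theta|+\cdots$, the symbol being expanded in powers of $\eps$ on each nonzero mode in $\theta$. Apply $-\nabla'\cdot$ to the horizontal momentum equation and $\mp\sD$ to the vertical one, add, and integrate against $e^{-|y_3|\sD}$. After an integration by parts, the condition $p_\sharp=P_\sharp+h_\sharp$ takes the form
\begin{gather}
\sD P_\sharp=\Sigma^\pm\pm L^\pm\psi_\sharp,\label{green}\\
\Sigma^\pm=\int_{\R^\pm}e^{-|y_3|\sD}\big(LG_\sharp-\nabla'\cdot F'_\sharp\mp\sD F_{\sharp,3}\big)\,dy_3\pm Lg_\sharp-\sD h_\sharp .\label{Sig}
\end{gather}
We use \eqref{green} with the sign $+$ to define $P_\sharp$. Since $\kappa^++\kappa^-=0$, the equation with the sign $-$ then reads
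\begin{equation}\label{fr}
2\eps^{-1}\p_\theta(\cT^++\cT^-)\psi_\sharp+(L_0^++L_0^-)\psi_\sharp=\Sigma^--\Sigma^+ .
\end{equation}

\subsection{The means}

With $\beta=p-\frac12|D_uX|^2+\frac12|D_HX|^2$, the mean of the momentum equation is
\begin{equation}\label{mean}
L_0\av X+\nabla\av\beta=\mathsf f,\qquad\mathsf f=\sum_i\Big(D_H\av{(D_HX_i)\nabla X_i}-D_u\av{(D_uX_i)\nabla X_i}\Big).
\end{equation}
The derivatives outside the brackets are slow ones. Superscripts will denote coefficients of powers of $\eps$. The equations for the fast means are
\begin{gather}
\p_Y\bar X_3^m=\bar G^{m-1}-\nabla'\cdot\bar X'^{\,m-1},\label{fm1}\\
\p_Y\bar\beta^m=\bar{\mathsf f}_3^{\,m-1}-L_0\bar X_3^{m-1},\qquad L_0\bar X'^{\,m}=\bar{\mathsf f}'^{\,m}-\nabla'\bar\beta^m .\label{fm2}
\end{gather}
The residual components are governed by the following problem.

\begin{lemma}\label{slow}
For smooth data $\mathsf f^\pm,G^\pm,g^\pm,h$ independent of the fast variables, the system
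\[
L_0X+\nabla\beta=\mathsf f,\quad\dv X=G,\quad X_3|_{y_3=0}=\Psi+g^\pm,\quad X_3|_{y_3=\pm1}=\mu^\pm(t),\quad[\beta]=h
\]
has a smooth solution $(X,\beta,\Psi,\mu)$ with $\int\Psi\,dy'=0$ and $\Psi=\p_t\Psi=0$ at $t=0$.
\end{lemma}

\begin{proof}
Choose $\mu^\pm$ so that the Neumann problem $\Delta\phi_0=G$, with $\p_3\phi_0=g$ at $y_3=0$ and $\p_3\phi_0=\mu^\pm$ at $y_3=\pm1$, is solvable. Let $\phi_\Psi$ be harmonic, with Neumann data $\Psi$ at $y_3=0$ and $0$ at the walls. Its trace is $\mp\cN^{-1}\Psi$, where $\cN=|D'|\tanh|D'|$. Let $\mathsf f=\bP\mathsf f+\nabla\pi$ be the Helmholtz decomposition in $\Omega_0^\pm$. Take
\[
X=L_0^{-1}\bP\mathsf f+\nabla\phi_0+\nabla\phi_\Psi,\qquad\beta=\pi-L_0\phi_0-L_0\phi_\Psi+\gamma^\pm(t),
\]
where $L_0^{-1}$ has zero Cauchy data. The mean in $y'$ of the condition $[\beta]=h$ fixes $[\gamma]$. The rest of this condition is a wave equation for $\Psi$, with operator $L_0^++L_0^-$ and a smooth source of zero mean.
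\end{proof}

\section{Solving the WKB cascade}\label{s3}

\subsection{The nonlocal Hamilton--Jacobi equation}

The \emph{wave} generated by a zero mean front profile $f$ is
\[
X=\nabla_\star\phi,\quad p=-\kappa^\pm\p_\theta^2\phi,\quad\psi=f,\quad P=-\kappa|\p_\theta|f,\qquad\text{where }\wh\phi^\pm(k)=\mp|k|^{-1}e^{\mp|k|Y}\wh f(k).
\]
A \emph{shear} is a horizontal displacement $X=(a(t,y',Y),0)$ independent of $\theta$, with $\p_Ya$ a layer profile and $\psi=P=0$.

Keeping only the quadratic terms and the fast derivatives in $F,G,g,h$ gives
\begin{equation}\label{quad}
\begin{gathered}
F_0=-\kappa^\pm\sum_i(\p_\theta^2X_i)\nabla_\star X_i,\qquad G_0=\tfrac12\operatorname{tr}\big((\nabla_\star X)^2\big)-\tfrac12(\nabla_\star\cdot X)^2,\\
g_0=(\xi\cdot X')\,\p_\theta\psi,\qquad h_0=(\xi\cdot X')\,\p_\theta P .
\end{gathered}
\end{equation}
Let $\Sigma_0^\pm$ be the quadratic form obtained by inserting \eqref{quad} in \eqref{Sig}, with $L,\nabla,\sD,y_3$ replaced by $\kappa^\pm\p_\theta^2,\nabla_\star,|\p_\theta|,Y$.

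\begin{lemma}\label{kernel}
On the sum of an arbitrary shear and of the wave generated by $f$,
\[
\wh{\Sigma_0^\pm}(k)=\mp2\kappa|k|\sum_{k_1+k_2=k}\Lambda(k_1,k_2,-k)\,\wh f(k_1)\wh f(k_2).
\]
\end{lemma}

\begin{proof}
A shear alone produces no oscillating term. With $\alpha=\xi\cdot a$, the cross terms between the shear and the wave $(X,p,f,P)$ are
\[
F_0=(\p_Y\alpha)(\p_\theta p)\,e_3,\qquad G_0=(\p_Y\alpha)\,\p_\theta X_3,\qquad g_0=\alpha\,\p_\theta f,\qquad h_0=\alpha\,\p_\theta P .
\]
The pair $(\tilde X,\tilde p)=\alpha\,\p_\theta(X,p)$ satisfies $\kappa^\pm\p_\theta^2\tilde X+\nabla_\star\tilde p=F_0$ and $\nabla_\star\cdot\tilde X=G_0$, and it has traces $\tilde X_3=g_0$ and $\tilde p=h_0$. The integration by parts that led to \eqref{green} shows that these cross terms contribute zero to $\Sigma_0^\pm$.

Consider now the wave alone. Reflection in $Y=0$ gives $\Sigma_0^-=-\Sigma_0^+$. Put $k_3=-k$ and $d_{jl}=|k_jk_l|-k_jk_l$. Then \eqref{quad} gives $\wh{\Sigma_0^+}(k)=\kappa\sum\sigma(k_1,k_2)\wh f(k_1)\wh f(k_2)$, with
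\[
\sigma(k_1,k_2)=\frac{d_{12}\big(k_2^2d_{13}-\frac12k^2d_{12}\big)}{|k_1k_2|\,(|k_1|+|k_2|+|k_3|)}+\sgn(k_1)\,k_2\,|k|\,(|k_2|-|k|).
\]
This function is even, so we may assume $k>0$. If $k_1,k_2>0$, then $\sigma=-kk_1k_2=-2k\Lambda$. If $k=j-l$ with $j>l>0$, then $\sigma(j,-l)=kl^2$ and $\sigma(-l,j)=-kl(k+j)$. The half sum of these two values is $-k^2l=-2k\Lambda$.
\end{proof}

\begin{lemma}\label{linhiz}
The linearization of \eqref{hiz} at $\varphi$, with a smooth source of zero mean in $\theta$ and zero initial data, has a smooth solution on $[0,T]$.
\end{lemma}

\begin{proof}
We use the symmetrization of \cite{Hu}. In the frame moving with velocity $v_g$, the variable $y'$ is a parameter. Let $f$ be the unknown and $l\ge1$. Symmetrizing in $(k_2,k_3)$, we bound the contribution of the nonlocal term to $\frac d{dt}\sum|k|^{2l}|\wh f(k)|^2$ by
\[
C\sum_{k_1+k_2+k_3=0}\Big|\sgn(k_2)|k_2|^{2l}+\sgn(k_3)|k_3|^{2l}\Big|\,\Lambda\;\big|\wh\varphi(k_1)\wh f(k_2)\wh f(k_3)\big| .
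\]
The multiplier is at most $C|k_1|^{2l+2}|k_2k_3|^l$. Indeed $\Lambda\le|k_1k_2|$, which suffices if $|k_2|<2|k_1|$. Otherwise $k_2$ and $k_3$ are comparable and have opposite signs, and the mean value theorem applies. This gives an estimate in $H^l(\T_\theta)$, which is uniform for Fourier truncations of the equation. Derivatives in $y'$ and $t$ are estimated by induction.
\end{proof}

\subsection{The correctors}

\begin{proposition}\label{formal}
There is a formal solution with the properties listed in the first part of Theorem \ref{thA}.
\end{proposition}

\begin{proof}
For $m\ge2$, call \emph{level $m$} the collection
\[
X^m,\quad\psi^m,\quad\mu^m,\quad\av{p^m},\quad\av{P^m},\quad p_\sharp^{m+1-r},\quad P_\sharp^{m+1-r}.
\]
All coefficients of lower order than level $2$ are zero. We construct the levels by induction, and call a quantity \emph{known} if it is determined by the levels below $m$.

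\step1{Counting orders}
The terms $F,G,g,h$ are at least quadratic, and $\nabla X=O(\eps)$. For example, $X^j$ and $X^{j'}$ contribute to $F$ only at orders $\ge j+j'-1-r^\pm$. It follows that $F^{m-r^\pm}$, $G^{m-1}$, $g^m$ and $h^{m+1-r}$ are known. So are the coefficients of $\Sigma^\pm$ up to order $m-r$.

Equation \eqref{fm1}, integrated from infinity, determines $\bar X_3^m$; in particular $\bar X_3^2=0$. Equations \eqref{osc} and \eqref{green} express the oscillating part of level $m$ in terms of $\psi_\sharp^m$ and known quantities. Up to known terms, which vanish for $m=2$, the displacement $X^m_\sharp$ is that of the wave generated by $\psi_\sharp^m$. If $\kappa\ne0$, the same is true of the pressures $p_\sharp^{m-1}$ and $P_\sharp^{m-1}$.

\step2{The oscillating part of the front}
Consider the coefficient of $\eps^{m-1}$ in \eqref{fr}. If $\kappa=0$, then $r=1$ and the right side is known. We get a transport equation for $\psi_\sharp^m$, which for $m=2$ is \eqref{hiz}.

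If $\kappa\ne0$, level $m$ enters the right side only through $\Sigma_0^\pm$, where it is paired with level $2$. The unknowns $\ul X^m_3$, $\av{\psi^m}$ and $\av{P^m}$ do not appear in \eqref{quad}. What remains of level $m$ is a wave, a shear $\av{X'^{\,m}}$, and known terms. Level $2$ is a wave plus a shear. By Lemma \ref{kernel} and polarization, the undetermined shear drops out. For $m=2$ we obtain
\[
2ik(\cT^++\cT^-)\wh{\psi^2}(k)=4\kappa|k|\sum_{k_1+k_2=k}\Lambda(k_1,k_2,-k)\,\wh{\psi^2}(k_1)\wh{\psi^2}(k_2),
\]
which is \eqref{hiz}. For $m\ge3$ we obtain its linearization with a known source.

In all cases we take $\psi_\sharp^2=\varphi$, and we solve for $\psi_\sharp^m$, $m\ge3$, with zero initial data, using Lemma \ref{linhiz} if $\kappa\neq0$. This determines the oscillating part of level $m$.

\step3{The means}
The coefficients $\mathsf f^m$, $\av{p^m-\beta^m}$ and $\av{h^m}$ involve level $m$ only through its oscillating part, so they are now determined. We solve \eqref{fm2} for $\bar\beta^m$, and then for $\bar X'^{\,m}$ with zero Cauchy data. The residual components of the interior equations, together with the means of the boundary conditions, form a system of the type in Lemma \ref{slow} for $(\ul X^m,\ul\beta^m,\av{\psi^m},\mu^m)$. Its data are already determined. Solving it, and reading off $\av{P^m}$ from the $+$ side, completes level $m$.

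\step4{The first terms}
For $m=2$, we have $\bar\beta^2=0$, and on $\{y_3=0\}$,
\[
\av{p^2-\beta^2}=\tfrac12\kappa^\pm\av{|\p_\theta X^2|^2}=\kappa^\pm\sum_kk^2|\wh\varphi(k)|^2=\av{(\xi\cdot X'^{\,2})\,\p_\theta P^1}=\av{h^2}.
\]
Thus all the data in Lemma \ref{slow} vanish, and we take $\ul X^2=0$, $\ul p^2=0$, $\av{\psi^2}=0$. Lemma \ref{euler} now yields a formal solution. By \eqref{lag}, $\ul U^2=0$, and $U^1=(c\,\p_\theta X^2,b\,\p_\theta X^2,p^1)$ is given by \eqref{U1}.
\end{proof}

\subsection{High order approximate solutions}

\begin{lemma}\label{approx}
The formal solution has a realization $(\psi^a,U^a)$ that satisfies \eqref{con} exactly, satisfies \eqref{mhd} up to negligible terms, and has initial front $\eps^2\varphi_0(x',\xi\cdot x'/\eps)$.
\end{lemma}

\begin{proof}
Borel summation gives a realization with the stated initial front. Adding a negligible function of $t$ that vanishes at $t=0$, we make $\int\psi^adx'$ constant. Let $\Phi=\Phi_{\psi^a}$ and $J=\det\nabla\Phi$. In terms of the Piola transform $\tilde u=J(\nabla\Phi)^{-1}(u\circ\Phi)$, the constraints on $u$ read
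\[
\dv\tilde u=0,\qquad\tilde u_3|_{y_3=0}=\p_t\psi^a,\qquad\tilde u_3|_{y_3=\pm1}=0 .
\]
They hold up to negligible errors. We remove these errors by adding the gradient of the solution of a Neumann problem in $\Omega_0^\pm$, which is solvable because $\int\p_t\psi^a=0$. We treat $H$ in the same way, and we subtract from $q^+$ an extension of $[q]$. All these corrections are negligible, since the derivatives of $\Phi$ and $\Phi^{-1}$ grow at most like powers of $1/\eps$.
\end{proof}

\section{The stability estimate}\label{s4}

In this section and in Appendix \ref{app}, we replace $(t,x,\psi)$ by $(t,x,\psi)/\eps$. This preserves the equations and the state $V$. The fixed domains are now slabs of height $1/\eps$ over a torus of period $2\pi/\eps$, on which we keep the measure of total mass $(2\pi)^2$. The horizontal frequencies are $k=\eps n$, and \eqref{norm} becomes
\[
\|g\|_s^2=\sum_{j=0}^s\|\omega^{s-j}\p_3^jg\|_{L^2}^2,\qquad\|g\|_{s,l}=\sum_{|\alpha|\le l}\|\p^\alpha g\|_s .
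\]
We set $\lambda=(\eps^2+|k|^2)^{1/2}$ and $\nu=(1+|k|^2)^{1/2}$, so that $\tilde\psi=\chi(y_3\lambda)\psi$. For functions on the torus, we write $|f|_s=\|\omega^sf\|_{L^2}$ and $|f|_\cB=|\nu^{1/2}f|_s$. All fields are composed with the map \eqref{flat} of their own front. No constant depends on $\eps$.

\begin{proposition}\label{stab}
Let $s\ge4$. There are $\delta_0,C>0$ with the following property. Let $(\psi,U)$ be a solution on $[0,t_1]$. Let $(\psi^a,U^a)$ be smooth, satisfy \eqref{con}, and satisfy \eqref{mhd} with right side $R$. Assume that, for some $\delta\le\delta_0$ and all $t\le t_1$,
\begin{equation}\label{small}
\|V^a\|_{s,2}+\|\p_t\Theta^a\|_{s,2}+\|\nabla q^a\|_{s,1}+\|R\|_{s,1}\le\delta,\qquad\|V-V^a\|_{s,1}\le\delta .
\end{equation}
Then $e=\|V-V^a\|_{s,1}$ and $\rho=\|R\|_{s,1}$ satisfy
\[
e(t)\le C\exp(C\delta t)\Big(e(0)+\int_0^t\rho\Big),\qquad\|\nabla(q-q^a)\|_s\le C(e+\rho).
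\]
\end{proposition}

\begin{proof}
By Galilean invariance we may assume that $u^{0,+}+u^{0,-}=0$. A dot denotes the difference between an exact quantity and its approximate counterpart, and $f=\dot\psi$. By Lemma \ref{prod}, the norms $\|\cdot\|_{s,l}$ and $|\cdot|_\cB$ are algebra norms. Analytic functions of small quantities therefore obey the usual Lipschitz bounds, which we use without comment.

\step1{The equations in the fixed domain}
Let $Z=u+H$ and $W=u-H$, and let $D_Z=D_u+D_H$ and $D_W=D_u-D_H$. These operators have constant coefficients, and $L=D_ZD_W$. Put
\[
B=(\nabla\Phi)^{-T},\qquad J=\det\nabla\Phi,\qquad A=JB^TB,\qquad\widetilde W=B^T(W-\p_t\Phi).
\]
The field $\widetilde W$ is tangent to the boundaries, and it equals $(W',0)$ on $\{y_3=0\}$. Both solutions satisfy
\begin{equation}\label{els}
(\p_t+\widetilde W\cdot\nabla)Z+B\nabla q=R_Z,
\end{equation}
with $R_Z=0$ for the exact one. Each statement about $Z$ below has a counterpart with $Z$ and $W$ exchanged.

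To make the constraints linear, set
\[
z=JB^TZ-Z^0-Z^0\,\dv\Theta+Z^0\cdot\nabla\Theta ,
\]
and define $w$ from $W$ in the same way. By the Piola identity and \eqref{con},
\begin{equation}\label{lincon}
\dv z=0,\qquad z_3|_{y_3=0}=D_Z\psi,\qquad z_3|_{y_3=\pm1/\eps}=0 .
\end{equation}
Moreover $z=Z-Z^0+Q(V)$, where the polynomial $Q$ vanishes to second order at $0$. Hence
\begin{equation}\label{zZ}
\|\dot z-\dot Z\|_{s,1}\le C\delta e .
\end{equation}
Let $\bP$ be the Leray projector of the slab, and let $\cN=|k|\tanh(|k|/\eps)$. This symbol is comparable to $\lambda$ for $k\ne0$. By \eqref{lincon}, $\p_tf$ has zero mean, and $\dot z=\bP\dot z+\nabla\phi$ with $\phi$ harmonic and
\begin{equation}\label{pot}
\phi^\pm|_{y_3=0}=\mp\cN^{-1}D_Z^\pm f,\qquad\|\nabla\phi\|_{L^2}=\|\cN^{-1/2}D_Zf\|_{L^2},\qquad\|\nabla^2\phi\|_{L^2}\le C\|\cN^{1/2}D_Zf\|_{L^2}.
\end{equation}
Since $\omega$ and $\nu$ commute with $\bP$, the middle identity and \eqref{ext} give
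\begin{equation}\label{ft}
|\lambda^{1/2}\nu f|_s+|\lambda^{-1/2}\nu\,\p_tf|_s+\|\p_t\dot\Theta\|_{s,1}\le Ce .
\end{equation}

\step2{An estimate with constant coefficients}
By \eqref{els}, we have $D_Wz+\nabla q=F$, where now
\[
F=R_Z+Q'(V)D_WV-(\widetilde W-W^0)\cdot\nabla Z-(B-I)\nabla q .
\]
Eliminate $\p_tZ$ from $D_WV$ by \eqref{els}, and put $\mathsf v=(V,\p_t\Theta)$. Apart from multiples of $R$, the field $F$ is a sum of components of $(\nabla\mathsf v,\nabla q)$ multiplied by analytic functions of $\mathsf v$ that vanish at $0$. Therefore
\begin{equation}\label{Fdot}
\|\dot F\|_s\le C\delta\big(e+\|\nabla\dot q\|_s\big)+C\rho .
\end{equation}
Write $\dot F=\bP\dot F+\nabla\pi$. Then $D_W\bP\dot z=\bP\dot F$, and $D_W\phi+\dot q-\pi$ depends only on $t$ on each side. We have $[\dot q]=0$ and $\|\cN^{1/2}\pi|_{y_3=0}\|_{L^2}\le\|\nabla\pi\|_{L^2}$. Taking the jump and using \eqref{pot}, we find
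\begin{equation}\label{wave0}
|\cN^{-1/2}(L^++L^-)f|_s\le C\|\dot F\|_s .
\end{equation}
The operator $L^+-L^-$ contains no $\p_t^2$. Thus \eqref{ft} and \eqref{wave0} give $|\cN^{-1/2}L^\pm f|_s\le C(e+\|\dot F\|_s)$. Since $\nabla\dot q=\nabla\pi-\nabla D_W\phi$, the same bound holds for $\|\omega^s\nabla\dot q\|_{L^2}$. Using $\Delta\dot q=\dv\dot F$ and \eqref{normal}, we obtain it for $\|\nabla\dot q\|_s$ as well. For small $\delta_0$, \eqref{Fdot} now yields
\begin{equation}\label{press}
\|\nabla\dot q\|_s\le C(e+\rho),\qquad\|\dot F\|_s\le C(\delta e+\rho).
\end{equation}
Define
\[
e_0=\|\omega^s\bP\dot z\|_{L^2}+\|\omega^s\bP\dot w\|_{L^2}+\Big(|\cN^{-1/2}\p_tf|_s^2+|\cN^{-1/2}\mathfrak g(k)^{1/2}f|_s^2\Big)^{1/2}+\eps^{1/2}\Big|\int f\Big| ,
\]
where the third term involves only the modes $k\ne0$. The last term is constant in time. The transport equations for $\bP\dot z$ and $\bP\dot w$, and the wave equation \eqref{wave0}, give the case $i=0$ of
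\begin{equation}\label{en}
e_i(t)\le e_i(0)+C\int_0^t(\delta e+\rho).
\end{equation}

\step3{The vorticities}
The field $\varpi_Z=(B\nabla)\times Z$ satisfies
\[
(\p_t+\widetilde W\cdot\nabla)\varpi_Z=-\sum_i(B\nabla W_i)\times(B\nabla)_iZ+(B\nabla)\times R_Z .
\]
Since $\|\varpi_Z^a\|_{s,1}\le C\delta$, subtraction gives $\|(\p_t+\widetilde W\cdot\nabla)\dot\varpi_Z\|_s\le C(\delta e+\rho)$. Apply $\omega^{s-j}\p_3^j$. By Lemma \ref{prod}(a), the commutator is $O(\delta e)$ in $L^2$. The field $\widetilde W$ is tangent to the boundaries, and $|\nabla\widetilde W|\le C\delta$. The $L^2$ estimate for transport equations therefore proves \eqref{en} for
\[
e_1=\|\dot\varpi_Z\|_s+\|\dot\varpi_W\|_s .
\]
Here and in the next step, the $L^2$ estimate holds at the available regularity by Friedrichs' lemma.

\step4{The front}
Apply $\p_t+W'\cdot\nabla'$ to $Z\cdot N=\p_t\psi$, and use \eqref{els} together with $\p_3\Phi=N$. On $\{y_3=0\}$ this gives
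\begin{equation}\label{front}
\cP^\pm\psi+\p_3q^\pm=N\cdot R_Z^\pm,\qquad\cP=\p_t^2+(Z'+W')\cdot\nabla'\p_t+(Z'\otimes W'):\nabla'^2 .
\end{equation}
Each $\p_3\dot q^\pm$ is one derivative too rough to be treated as a source. We show that their sum is not.

The divergence of \eqref{els} is $\dv(A\nabla q)=-J\sum_{i,j}(B\nabla)_iW_j\,(B\nabla)_jZ_i+\dv(JB^TR_Z)$. Subtract, and move $\dv(\dot A\nabla q^a)$ to the right side. By \eqref{small},
\[
\|\dv(A\nabla\dot q)\|_s\le C(\delta e+\rho).
\]
Let $\dot q_o(y)=\dot q^+(y)-\dot q^-(y',-y_3)$ for $y_3>0$. This function vanishes at $y_3=0$. Reflect the equation $\nabla\dot q=\dot F-D_W\dot z$ from the $-$ side, and subtract it from the equation on the $+$ side. The terms coming from $D_W\dot z$ are divergence free and tangent to the wall, so they are orthogonal to $\nabla\dot q_o$. The same is true after applying $\omega^s$. With \eqref{normal} and \eqref{press}, we get
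\[
\|\nabla\dot q_o\|_s\le C\|\dot F\|_s\le C(\delta e+\rho).
\]
On $\{y_3=0\}$, the matrix $A$ is continuous, and $A_{13}=A_{23}=0$ because $\p_3\Phi=N$ is normal to the sheet. Lemma \ref{refl} and \eqref{press} now give
\[
|\p_3\dot q^++\p_3\dot q^-|_\cB\le C(\delta e+\rho).
\]
Add the two equations \eqref{front} and subtract their approximate versions. Since $|\nabla'\nabla_{t,y'}\psi^a|_\cB\le C\delta$, we obtain
\begin{equation}\label{wave1}
|(\cP^++\cP^-)f|_\cB\le C(\delta e+\rho).
\end{equation}
Write $\frac12(\cP^++\cP^-)=\p_t^2+a\cdot\nabla'\p_t-\mathfrak a:\nabla'^2$, with $\mathfrak a$ symmetric. Then $|a|_\cB+|\mathfrak a-\mathfrak g|_\cB\le C\delta$, so $\mathfrak a$ is uniformly positive by \eqref{H1}. By \eqref{els} and \eqref{press}, we also have $|\nabla'a|+|\nabla_{t,y'}\mathfrak a|\le C\delta$ pointwise. Put $f^\flat=\omega^s\nu^{1/2}f$ and
\[
e_2^2=\int\big(|\p_tf^\flat|^2+\mathfrak a\nabla'f^\flat\cdot\nabla'f^\flat\big).
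\]
By Lemma \ref{prod}(b) and \eqref{ft}, commuting $\omega^s\nu^{1/2}$ with the operator in \eqref{wave1} costs $O(\delta e)$ in $L^2$. The energy estimate for the wave equation proves \eqref{en} for $i=2$.

\step5{Conclusion}
Let $\mathsf E=e_0+e_1+e_2$. By \eqref{zZ} and \eqref{ft}, $\mathsf E\le Ce$. For the converse, we use $e_0$ on $|k|\le1$ and $e_2$ on $|k|\ge1$ to get
\[
|\lambda^{1/2}\nu f|_s+|\lambda^{-1/2}\nu\,\p_tf|_s\le C\mathsf E .
\]
By \eqref{ext}, this bounds $\|\nabla\dot\Theta\|_{s,1}$. Next, $\|\nabla\times\dot z\|_s\le e_1+C\delta e$. In a flat slab, $\|\nabla\bP\dot z\|_{L^2}=\|\nabla\times\dot z\|_{L^2}$. Together with \eqref{pot}, this gives
\[
\|\omega^s\dot z\|_{L^2}+\|\omega^s\nabla\dot z\|_{L^2}\le C(\mathsf E+\delta e).
\]
Apply \eqref{normal} to $\dot z$ and to its first derivatives, and use \eqref{zZ}. We find $e\le C(\mathsf E+\delta e)$, and hence $e\le C\mathsf E$. The proposition follows from \eqref{en}, Gronwall's lemma and \eqref{press}.
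\end{proof}

\section{Exact solutions}\label{s5}

We use the following result for fixed $\eps$. Existence and uniqueness are proved in \cite[Theorem 1.1]{SWZ}. Continuity in time is part of \cite[Theorem 2.2]{LX}, which is stated in $H^{3k/2}$ for integers $k\ge3$.

\begin{theorem}[\cite{SWZ,LX}]\label{loc}
Let $s\in\{5,8,11,\dots\}$. Consider admissible data with $|\psi|<1$ whose traces satisfy the inequality \eqref{H1} at every point of the sheet. Then \eqref{mhd}, \eqref{con} has a unique solution on some interval $[0,t_0]$, $t_0>0$. The front is continuous in time with values in $H^{s+3/2}$, and $u,H$ are continuous with values in $H^{s+1}$.
\end{theorem}

The pressure solves a transmission problem with source in $H^s$ and, by \eqref{front}, with a jump of the normal derivative in $H^{s-1/2}$. So $q\in H^{s+1}$ on each side, and the norms absorbed in Section \ref{s4} are finite.

\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
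We keep the rescaled variables, so the time interval is $[0,T/\eps]$.

\step1{Bounds on the approximate solution}
The mode $e^{i(m\cdot x'+j\theta)}$ of a profile has frequency $n=m+jn_\eps$. At this frequency, $\omega\le1+|j|+|m|$ and $\lambda\ge\eps$. If $j\ne0$, we also have $\lambda\ge(1+|m|)^{-1}$. Consequently, for every $l$:
\begin{itemize}
\item layer profiles are $O(1)$ in $\|\cdot\|_{s,l}$, and residual profiles are $O(\eps^{-1/2})$;
\item a front profile $g$ satisfies $|\nu^lg|_s=O(1)$ and $|\lambda^{-1/2}\nu^lg|_s=O(\eps^{-1/2})$, and the latter norm is $O(1)$ if $\av g=0$;
\item negligible families have norm $O(\eps^\infty)$.
\end{itemize}
The rescaled front is $\eps\varphi+\eps^2\psi^3+\cdots$. By \eqref{ext}, $\|\Theta^a\|_{s,l}+\|\p_t\Theta^a\|_{s,l}\le C\eps$. Expand $U^a\circ(\id+\Theta^a)$ by Taylor's formula. The terms are estimated by Lemma \ref{prod}. The remainder is smaller than any prescribed power of $\eps$ if the order is large enough. Since $\ul U^1=\ul U^2=0$, we obtain
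\begin{equation}\label{VaV1}
\|V^a-V^1_\eps\|_{s,2}\le C\eps^2,\qquad\|R\|_{s,1}=O(\eps^\infty).
\end{equation}
We also obtain the first bound in \eqref{small} with $\delta=K\eps$, for some $K=K(s,T)$.

\step2{Continuation}
Suppose that $e(0)\le c\eps$. Consider the times $t_1\le T/\eps$ such that the solution exists on $[0,t_1]$ and satisfies $e\le\delta$ there. For such $t_1$, Proposition \ref{stab} gives
\begin{equation}\label{final}
e(t)\le C\exp(CKT)\big(e(0)+O(\eps^\infty)\big)\le\delta/2,\qquad t\le t_1,
\end{equation}
if $c$ and $\eps$ are small.

This set of times is closed. Indeed, for fixed $\eps$, the norm $\|\cdot\|_{s,1}$ is equivalent to that of $H^{s+1}$. The state $V$ is bounded in $H^{s+1}$ and Lipschitz in time with values in $H^s$, so it has an admissible weak limit at any limiting time. The set is also open. Indeed, $V(t_1)$ is $O(\eps)$ in $L^\infty$, so Theorem \ref{loc} applies at $t_1$, and $e\le\delta$ persists for a short time by continuity. Hence the solution exists, and \eqref{final} holds, on $[0,T/\eps]$.

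Together with \eqref{VaV1}, this proves Theorem \ref{thB}(ii). Part (i) follows from the same argument, with the planar sheet as approximate solution and with $\delta$ a large multiple of $K\eps$.

\step3{The expansion to all orders}
Take the initial data of Lemma \ref{approx}, so that $e(0)=0$. By uniqueness, the solution does not depend on $s$. For every allowed $s$, \eqref{final} and \eqref{press} show that $\|V-V^a\|_{s,1}$ and $\|\nabla(q-q^a)\|_s$ are $O(\eps^\infty)$. By Lemma \ref{prod}(a), the same is true of any fixed number of derivatives in $L^\infty$. Since $\Theta-\Theta^a$ vanishes near the walls, it is also $O(\eps^\infty)$. Composing with $\Phi_\psi^{-1}$ gives the estimates of Theorem \ref{thA}.

\step4{Optimality of $T^*$}
For fixed $(m,j)$ and small $\eps$, we have $\omega(m+jn_\eps)=1+|j|+|m|$. As $\eps\to0$, the modulus of the Fourier coefficient of $\varphi(t,x',(\tau t+\xi\cdot x')/\eps)$ at this frequency tends to that of the $(m,j)$ coefficient of $\varphi(t)$. Fatou's lemma and \eqref{ext} give, in the original time variable,
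\[
\liminf_{\eps\to0}\eps^{-1}\|V_\eps^1(t)\|_{s,1}\ge c\,\|\varphi(t)\|_{H^s(\T^3)},
\]
with $c$ independent of $t<T^*$. Part (iii) of Theorem \ref{thB} now follows from part (ii).
\end{proof}

\section{The rectification phenomenon}\label{s6}

We return to the original variables, and to $\cN=|D'|\tanh|D'|$. Multiply \eqref{hiz} by $|k|\wh\varphi(-k)$ and sum over $k$. The cubic term vanishes because $\Lambda$ is symmetric and $k_1+k_2+k_3=0$. Hence
\begin{equation}\label{Etr}
(\p_t+v_g\cdot\nabla')E=0,\qquad\cT^\pm E=\pm\,d\cdot\nabla'E .
\end{equation}

\begin{proposition}\label{rect}
Consider any formal solution with leading amplitude $(U^1,\varphi)$ and with $\ul U^2=0$. Then $\ul q^{3,+}$ and $\ul q^{3,-}$ are harmonic, have zero normal derivative at the walls, and have the same trace $\Pi$ on $\{x_3=0\}$. With $\Psi=\av{\psi^3}$ and $\mathcal F=(\xi\cdot\nabla')(d\cdot\nabla')E$,
\begin{equation}\label{rec}
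L^\pm\Psi+\mathcal F=\pm\,\cN\Pi .
\end{equation}
\end{proposition}

\begin{proof}
The residual component $\ul U^3$ solves the linearized equations. In particular,
\begin{equation}\label{out}
D_u\ul u^3-D_H\ul H^3+\nabla\ul q^3=0,\qquad\dv\ul u^3=\dv\ul H^3=0,
\end{equation}
and $\ul u_3^3=\ul H^3_3=0$ at the walls. This gives the first two claims. Write $\mathsf u=u-u^0$ and $\mathsf h=H-H^0$. By \eqref{U1}, the pair $(u^1,H^1)$ has the form $(c\zeta,b\zeta)$ with $\nabla_\star\times\zeta=0$. The divergence constraints give $\bar u_3^2=\bar H_3^2=0$.

\step1{The fast mean}
The fields $\varpi=\nabla\times u$ and $\mathsf j=\nabla\times H$ are $O(\eps)$. The momentum equation reads
\[
D_u\mathsf u-D_H\mathsf h+\nabla\mathsf b=\mathsf j\times\mathsf h-\varpi\times\mathsf u,\qquad\mathsf b=q+\tfrac12|\mathsf u|^2-\tfrac12|\mathsf h|^2 .
\]
Its curl at order $\eps^0$ gives $\p_\theta(c\varpi^1-b\,\mathsf j^1)=0$. The right side equals $-\eps^2(c\varpi^1-b\,\mathsf j^1)\times\zeta+O(\eps^3)$, so its mean is $O(\eps^3)$. The fast mean of the vertical equation then gives $\bar{\mathsf b}=O(\eps^3)$. The horizontal equation gives
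\begin{equation}\label{fast}
D_u\bar u'^{\,2}-D_H\bar H'^{\,2}=0 .
\end{equation}

\step2{The balance of mass}
Let $\int^\pm$ denote the integral in $x_3$ between the sheet and the wall $x_3=\pm1$, taken in the direction of increasing $x_3$. The constraints imply $D_u\psi=\pm\nabla'\cdot\int^\pm\mathsf u'$ and $D_H\psi=\pm\nabla'\cdot\int^\pm\mathsf h'$. Take the means at order $\eps^3$. The displacement of the end point contributes $\mp\av{\varphi\,u'^{\,1}|_{Y=0}}=-c^\pm\xi E$ to the first integral, and $-b^\pm\xi E$ to the second. Thus, at $x_3=0$,
\begin{equation}\label{mass}
\begin{aligned}
\ul u_3^{3,\pm}&=D_u\Psi\mp\nabla'\cdot\Big(\int_{\R^\pm}\bar u'^{\,2}dY-c^\pm\xi E\Big),\\
\ul H_3^{3,\pm}&=D_H\Psi\mp\nabla'\cdot\Big(\int_{\R^\pm}\bar H'^{\,2}dY-b^\pm\xi E\Big).
\end{aligned}
\end{equation}
Combining \eqref{Etr}, \eqref{out}, \eqref{fast} and \eqref{mass}, we find
\begin{equation}\label{neu}
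\p_3\ul q^{3,\pm}|_{x_3=0}=-L^\pm\Psi-\mathcal F .
\end{equation}

\step3{The balance of vertical momentum}
Integrate the third momentum equation in conservative form. By \eqref{con}, the only boundary terms left are the pressures:
\[
D_u\int^\pm\mathsf u_3-D_H\int^\pm\mathsf h_3+\nabla'\cdot\int^\pm(\mathsf u_3\mathsf u'-\mathsf h_3\mathsf h')\pm\big(q|_{x_3=\pm1}-q|_\Gamma\big)=0 .
\]
Take the mean at order $\eps^3$. The layer contributes nothing, because $\bar u_3^2=\bar H_3^2=0$, $\av{\varphi\,\zeta_3}=0$ and $\av{\zeta_3\zeta'}=0$. Comparing with the integral of the third equation in \eqref{out}, we see that $\ul q^{3,\pm}|_{x_3=0}$ is the coefficient of $\eps^3$ in $\av{q|_\Gamma}$. This coefficient is the same on both sides. Hence $\p_3\ul q^{3,\pm}|_{x_3=0}=\mp\cN\Pi$, and \eqref{neu} becomes \eqref{rec}.
\end{proof}

The proof uses only the means of the residual components. It therefore applies to the profiles of \cite{PC}, once these are re-expanded in the variable $x$. Those profiles have the same leading amplitude, and they satisfy $\ul U^2=0$ and $\Psi=\p_t\Psi=0$ at $t=0$; see \cite[Theorem 1.2 and Chapter 6]{PC}.

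\begin{proof}[Proof of Theorem \ref{thC}]
We have $\nabla\ul q^3\equiv0$ if and only if $\cN\Pi\equiv0$. By \eqref{rec},
\[
(L^++L^-)\Psi=-2\mathcal F,\qquad2\cN\Pi=(L^+-L^-)\Psi .
\]
Assume first that $\Psi=\p_t\Psi=0$ at $t=0$, and fix a mode $n\in\Z^2$. On this mode, $L^+-L^-$ is a differential operator in $t$ of order at most one. It is zero exactly when the second condition in \eqref{crit} fails. If it is not zero, then $\cN\Pi$ vanishes on this mode if and only if $\Psi$ does, that is, if and only if $\mathcal F$ does. By \eqref{Etr}, this means $(\xi\cdot n)(d\cdot n)E_n=0$. So $\nabla\ul q^3\not\equiv0$ is equivalent to \eqref{crit} for some $n$.

Suppose now that $\nabla\ul q^3\equiv0$ for the profiles of Section \ref{s3}. By \eqref{lag},
\[
\bar u'^{\,2}=D_u\bar X'^{\,2}-c\,\av{(X^2\cdot\nabla_\star)\p_\theta X'^{\,2}}=D_u\bar X'^{\,2}+c\,\xi\,\av{|\p_\theta X^2|^2},
\]
and likewise for $\bar H'^{\,2}$, with $D_H$ and $b$. We have $\int_{\R^\pm}\av{|\p_\theta X^2|^2}\,dY=E$, and $\bar X'^{\,2}$ has zero Cauchy data. Hence the traces \eqref{mass} vanish at $t=0$. Since $\ul{\mathsf f}^3=0$, the displacement $\ul X^3$ from Lemma \ref{slow} is a gradient. Thus $\ul u^3=D_u\ul X^3$ and $\ul H^3=D_H\ul X^3$ are gradients of harmonic functions whose Neumann data vanish at $t=0$. They therefore vanish initially. They solve a homogeneous symmetric hyperbolic system in $(t,x')$, so they vanish for all time.

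Finally, allow arbitrary initial data for the correctors, and suppose that $\nabla\ul q^3\equiv0$. Then $L^+\Psi=L^-\Psi=-\mathcal F$, whence $(L^+-L^-)\mathcal F=0$. On a mode $n=\ell\xi$, the coefficient of $E$ is $e^{i\ell\tau t}E_n$. The coefficient of $(L^+-L^-)\mathcal F$ is then $2\ell^4\kappa^2e^{i\ell\tau t}E_n$, which is not zero under the last hypothesis of the theorem.
\end{proof}

\appendix
\section{Product and elliptic estimates}\label{app}

We use the rescaled variables of Section \ref{s4}, with $s\ge4$. The function $\omega-1$ is even and subadditive, and
\[
\lambda\le\nu\le\omega,\qquad\sum_{n\in\Z^2}\omega(n)^{-p}\le\sum_{(m,j)\in\Z^3}(1+|j|+|m|)^{-p}<\infty\quad\text{for }p>3 .
\]

\begin{lemma}\label{prod}
The following estimates hold uniformly in $\eps$. Parts {\rm(a)}, {\rm(b)} and {\rm(c)} hold in any slab of height at least one.
\begin{itemize}
\item[\rm(a)] For $0\le j\le s$, we have $\|a\|_{W^{1,\infty}}\le C\|a\|_s$ and
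\[
\|ab\|_{s,l}\le C\|a\|_{s,l}\|b\|_{s,l},\qquad\big\|[\omega^{s-j}\p_3^j,a]\nabla b\big\|_{L^2}\le C\|a\|_s\|b\|_s .
\]
\item[\rm(b)] Traces satisfy $|a|_\cB\le C\|a\|_{s,1}$. On the torus,
\[
|ab|_\cB+\big\|[\omega^s\nu^{1/2},a]\nabla'b\big\|_{L^2}\le C|a|_\cB|b|_\cB .
\]
\item[\rm(c)] Every vector field $v$ satisfies
\begin{equation}\label{normal}
\|v\|_s\le C\big(\|\omega^sv\|_{L^2}+\|\dv v\|_{s-1}+\|\nabla\times v\|_{s-1}\big).
\end{equation}
\item[\rm(d)] The extension \eqref{flat} satisfies
\begin{equation}\label{ext}
\|\p^\alpha\Theta\|_s\le C|\lambda^{|\alpha|-1/2}\psi|_s,\qquad C^{-1}|\lambda^{1/2}\nu\psi|_s\le\|\nabla\Theta\|_{s,1}\le C|\lambda^{1/2}\nu\psi|_s .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Extend the functions to $y_3\in\R$ by higher order reflections and cut-offs, and take the Fourier transform in all variables. The norm becomes the $L^2$ norm with weight $\mathsf w^s$, where $\mathsf w=\omega+|k_3|$. Since $\mathsf w^{-6}$ is uniformly integrable, $\|\mathsf w\,\wh a\|_{L^1}\le C\|a\|_s$. The weight $\mathsf w$ is subadditive, and the symbol $\sigma=\omega^{s-j}k_3^j$ satisfies, for any two frequencies $k$ and $l$,
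\[
|\sigma(k+l)-\sigma(k)|\,\mathsf w(k)\le C\big(\mathsf w(l)\mathsf w(k)^s+\mathsf w(l)^s\mathsf w(k)\big).
\]
Young's inequality and Leibniz' rule give the claims.

(b) The trace estimate is the usual one, applied to $\omega^sa$. Let $m=\omega^s\nu^{1/2}$. We claim that
\[
m(k+l)+|m(k+l)-m(k)|\,|k|\le C\big(m(k)\omega(l)^{3/2}+m(l)\omega(k)^{3/2}\big).
\]
If $\omega(l)\ge\omega(k)$, this follows from $\nu(k+l)\le2\nu(k)\nu(l)$. Otherwise, use also
\[
|\omega(k+l)^s-\omega(k)^s|\le C\omega(l)\omega(k)^{s-1},\qquad|\nu(k+l)^{1/2}-\nu(k)^{1/2}|\le|l|\,\nu(k)^{-1/2}.
\]
Since $\|\omega^{3/2}\wh a\|_{\ell^1}\le C|a|_s$, Young's inequality applies again.

(c) The components of $\p_3v$ are linear combinations of those of $\nabla'v$, $\dv v$ and $\nabla\times v$. Use $|k|\le\omega$ and induction on the number of normal derivatives.

(d) The symbol of $\psi\mapsto\Theta$ is $\big(-i(k/\lambda)(y_3\lambda)\chi(y_3\lambda),\ \chi(y_3\lambda)\big)$. The upper bounds follow from Plancherel's formula. For the lower bound, consider $\p_3\tilde\psi$ and $\nabla'\p_3\tilde\psi$.
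\end{proof}

\begin{lemma}\label{refl}
Let $A^\pm$ be symmetric matrices with $\|A-I\|_{s,1}\le\delta$, where $\delta$ is small enough. Assume that $A^+=A^-$ and $A_{13}=A_{23}=0$ on $\{y_3=0\}$. Let $p^\pm\in H^{s+1}$ satisfy $[p]=0$ and $\dv(A\nabla p)=G\in H^s$ on each side. Put $p_o(y)=p^+(y)-p^-(y',-y_3)$. Then
\[
|\p_3p^++\p_3p^-|_\cB\le C\big(\|G\|_s+\delta\|\nabla p\|_s+\|\nabla p_o\|_s\big).
\]
\end{lemma}

\begin{proof}
We work in the slab $\mathcal O=\{0<y_3<1\}$, and first record two estimates for $v\in H_0^1(\mathcal O)$:
\begin{align}
\dv(A\nabla v)=\dv f+g\quad&\Longrightarrow\quad\|v\|_{s,1}\le C(\|f\|_s+\|g\|_s),\label{D1}\\
\dv(A\nabla v)=g\quad&\Longrightarrow\quad\|v\|_{s,2}\le C\|g\|_s .\label{D2}
\end{align}
For $A=I$, they follow from the energy estimate, the identity $\|\nabla^2v\|_{L^2}=\|\Delta v\|_{L^2}$, and \eqref{normal}. The general case follows from Lemma \ref{prod}(a) by a Neumann series, and by uniqueness in $H^1_0$.

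Let $\zeta=y_3\chi(y_3)$, $p_i=\p_ip$ and $f_i=Ge_i-(\p_iA)\nabla p$. Then $\zeta p_i\in H_0^1(\mathcal O)$, and
\[
\dv\big(A\nabla(\zeta p_i)\big)=\dv(\zeta f_i+2p_iA\nabla\zeta)-f_i\cdot\nabla\zeta-p_i\,\dv(A\nabla\zeta).
\]
By \eqref{D1} and its analogue on the $-$ side,
\begin{equation}\label{wt}
\|\zeta\nabla^2p\|_s\le C(\|G\|_s+\|\nabla p\|_s).
\end{equation}

Let $\check p$ and $\check G$ be the reflections of $p^-$ and $G^-$. Let $\check A(y)=SA^-(y',-y_3)S$, with $S=\operatorname{diag}(1,1,-1)$. By hypothesis, $M=\check A-A^+$ vanishes at $y_3=0$. Writing $M/y_3=\int_0^1(\p_3M)(y',\sigma y_3)\,d\sigma$, we obtain $\|M/y_3\|_s\le C\delta$ in $\mathcal O$. The function $\chi(y_3)p_o$ belongs to $H_0^1(\mathcal O)$, and
\[
\dv\big(A\nabla(\chi p_o)\big)=\chi\big(G-\check G+(\dv M)\cdot\nabla\check p\big)+\frac M{y_3}:\zeta\nabla^2\check p+2A\nabla\chi\cdot\nabla p_o+p_o\,\dv(A\nabla\chi).
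\]
By \eqref{wt} and Poincar\'e's inequality, the norm $\|\cdot\|_s$ of the right side is at most $C(\|G\|_s+\delta\|\nabla p\|_s+\|\nabla p_o\|_s)$. Since $\p_3p_o=\p_3p^++\p_3p^-$ at $y_3=0$, the lemma follows from \eqref{D2} and the trace estimate.
\end{proof}

\end{document}
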